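\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\title[Generating by killing morphisms]%
{Generating the bounded derived category by killing morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80 (primary), 16E35, 14F08 (secondary)}
\keywords{Strong generation, thick subcategories, perfect complexes, Ghost Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Db}[1]{\mathbf{D}^{\mathrm{b}}(#1)}
\newcommand{\Dm}[1]{\mathbf{D}^{-}(#1)}
\newcommand{\Dge}[1]{\mathbf{D}^{\ge #1}}
\newcommand{\Dlt}[1]{\mathbf{D}^{< #1}}
\newcommand{\thick}[2]{\langle #2\rangle_{#1}}
\newcommand{\modL}{\mathrm{mod}\hbox{-}\Lambda}
\newcommand{\projL}{\mathrm{proj}\hbox{-}\Lambda}
\newcommand{\perfL}{\mathrm{perf}\hbox{-}\Lambda}
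\newcommand{\cohX}{\mathrm{coh}\,\mathbb{X}}
\newcommand{\vectX}{\mathrm{vect}\,\mathbb{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{set}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Oppermann and \v{S}\v{t}ov\'{\i}\v{c}ek proved that a strongly finitely
generated thick subcategory of a bounded derived category is the whole
category once it contains the perfect complexes. We give a proof of less than
a page, based on one induction in which a morphism is killed by forming cones.
The same construction proves their converse of the Ghost Lemma without
infinite products or cocompact objects.
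\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Following Bondal and Van den Bergh, one measures how quickly an object
generates a triangulated category by counting extensions.

\begin{defn}[\cite{BvdB}] \label{def.level}
Let $T$ be an object of a triangulated category. Put $\thick{0}{T}=0$, and let
$\thick{1}{T}$ consist of the direct summands of finite direct sums of shifts
of $T$. For $n\ge 2$ let $\thick{n}{T}$ consist of the direct summands of
objects $Q$ which fit into a triangle
\[
Q' \longrightarrow Q \longrightarrow Q'' \longrightarrow Q'[1]
\qquad\text{with } Q'\in\thick{n-1}{T},\ Q''\in\thick{1}{T}.
\]
The category is \emph{strongly finitely generated} if it equals $\thick{n}{T}$
for some $T$ and $n$.
\end{defn}

Our aim is a short proof of the following theorem of Oppermann and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite[Theorem~2]{OS}, and of its general form
\cite[Theorem~7]{OS}.

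\begin{thm}[see Theorem~\ref{thm.general}] \label{thm.intro}
Let $R$ be a commutative noetherian ring.
\begin{enumerate}
\item If $\Lambda$ is a module finite $R$-algebra, then no proper thick
subcategory of $\Db{\modL}$ containing $\perfL$ is strongly finitely
generated.
\item If $\X$ is a projective scheme over $R$, then no proper thick
subcategory of $\Db{\cohX}$ containing $\Db{\vectX}$ is strongly finitely
generated.
\end{enumerate}
\end{thm}

The idea is as follows. A morphism $f\colon P\to X$ with $P\in\thick{n}{T}$
can be killed by attaching cones to $X$ in $n$ steps. This gives
$g\colon X\to Y$ with $gf=0$ and $\cone(g)\in\thick{n}{T}$, and the cohomology
of $Y$ has a lower bound \emph{which does not depend on $P$}. If $P$ is a long
enough piece of a resolution of $X$, then $gf=0$ forces $g=0$, and $X[1]$ is a
summand of $\cone(g)$.

The original proof determines the products and the cocompact objects of the
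right bounded derived category, and uses them to establish a converse of the
Ghost Lemma. The simplest proof we know in the literature is due to Lank and
Olander \cite[Propositions~3.4 and~3.5]{LO}. It needs no finiteness of
$\Hom$-groups, and the statement of our Theorem~\ref{thm.general} is covered by
their result. They work on the source of $f$, in three steps:
\begin{enumerate}
\item[(a)] $P$ is written as a retract of an object $F$ which is built from
$T$ without taking summands \cite[Remark~2.4]{LO};
\item[(b)] an approximate truncation $F\to F'$ is constructed by an induction
on morphisms of triangles, which keeps track of the induced maps in cohomology
\cite[Lemma~3.3]{LO};
\item[(c)] the retraction is transported from $(P,F)$ to $(X,F')$ by a unique
lifting property \cite[Lemmas~3.1 and~3.2]{LO}.
\end{enumerate}
We work on the target instead, and ask only that a composite should vanish.
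This condition passes to summands, so (a) is not needed. The splitting comes
from $g=0$, so (c) is not needed either. In place of (b) there is an induction
whose step consists of composing two morphisms.

Two ingredients are shared with \cite{LO}. We approximate $X$ by a single
perfect complex, and we discard the shifts of $T$ lying too far to the left,
losing a fixed number of degrees with each cone. Killing morphisms by
successive cones is the classical construction behind the Ghost Lemma; see
\cite{Kelly,Chris}. Inductions of a similar kind appear in the compactness
argument of \cite[Proposition~2.2.4]{BvdB}.

Although we do not need the converse of the Ghost Lemma
\cite[Theorems~4 and~24]{OS}, our construction proves it as well. Ghosts are
recalled in Definition~\ref{def.ghost}.

\begin{thm}[see Theorem~\ref{thm.ghost} and Proposition~\ref{prop.finite}]
\label{thm.ghost_intro}
Let $M$ and $X$ belong to one of the bounded derived categories of
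Theorem~\ref{thm.intro}. Then $X\in\thick{n}{M}$ precisely when all composites
of $n$ $M$-ghosts ending in $X$ are zero.
\end{thm}

As in \cite{OS}, it is enough to test ghosts between perfect complexes. For an
account of the original proof and for applications we refer to \cite{Letz},
and for a version over DG algebras to \cite{LP}.

Section~\ref{sec.setup} fixes the hypotheses and states the general theorem.
Section~\ref{sec.killing} contains the construction.
Section~\ref{sec.main} begins with the proof of the general theorem, and then
turns to ghosts.

% ---------------------------------------------------------------------------
\section{General setup}
\label{sec.setup}

Of the hypotheses in \cite[Setup~5]{OS} we keep only the existence of
resolutions.

\begin{set} \label{set.general}
Let $\A$ be a skeletally small abelian category. Let $\E\subseteq\A$ be a full
subcategory containing $0$, such that each object of $\A$ is a quotient of an
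object of $\E$. We write $\Db\E$ for the full subcategory of $\Db\A$ given by
the bounded complexes with terms in $\E$.
\end{set}

\begin{thm} \label{thm.general}
Assume Setup~\ref{set.general}, and let $T\in\Db\A$ and $n\ge1$. If
$\Db\E\subseteq\thick{n}{T}$, then $\thick{n}{T}=\Db\A$. In particular, a
strongly finitely generated thick subcategory $\T\subseteq\Db\A$ containing
$\Db\E$ is equal to $\Db\A$.
\end{thm}

This contains \cite[Theorem~7]{OS}, and by the next observation it contains
Theorem~\ref{thm.intro}.

\begin{obs}
The pairs $(\A,\E)=(\modL,\projL)$ and $(\A,\E)=(\cohX,\vectX)$ satisfy
Setup~\ref{set.general}. For the first this is clear. For the second it is
Serre's theorem that a coherent sheaf on $\X$ is a quotient of a finite direct
sum of line bundles \cite[Corollary~II.5.18]{Hart}.
\end{obs}

We denote by $\Dge{a}$ and $\Dlt{a}$ the full subcategories of $\Db\A$ formed
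by the complexes with cohomology only in degrees $\ge a$ and $<a$,
respectively. We use two textbook facts.
\begin{enumerate}
\item[(O)] $\Hom(\Dlt{a},\Dge{a})=0$, and $\Dge{a}$ is closed under
extensions.
\item[(R)] If $X$ is a complex over $\A$ which vanishes in degrees $>m$, there
is a quasi-isomorphism $Q\to X$ where $Q$ has terms in $\E$ and vanishes in
degrees $>m$ \cite[Tag~05T7]{Stacks}.
\end{enumerate}

% ---------------------------------------------------------------------------
\section{Killing morphisms in $\Db\A$}
\label{sec.killing}

The following proposition carries the whole argument. Note that the bound on
$Y$ involves neither $P$ nor $f$.

\begin{prop} \label{prop.kill}
Let $T\in\Db\A$ have its cohomology within $c\ge1$ consecutive degrees, and
let $n\ge1$. For any morphism $f\colon P\to X$ with $P\in\thick{n}{T}$ and
$X\in\Dge{a}$ there is a morphism $g\colon X\to Y$ such that
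\[
gf=0,\qquad Y\in\Dge{a-nc},\qquad \cone(g)\in\thick{n}{T}.
\]
\end{prop}

\begin{proof}
Let $n=1$. Then $f$ factors through a finite direct sum of shifts of $T$. The
shifts lying in $\Dlt{a}$ have no non-zero maps to $X$, so $f$ factors through
the sum $S$ of the others. Each of these has cohomology in some degree
$\ge a$, so $S\in\Dge{a-c+1}$. Complete the map $S\to X$ to a triangle
\[
S\longrightarrow X\overset{g}{\longrightarrow} Y\longrightarrow S[1].
\]
Then $gf=0$ and $\cone(g)\cong S[1]\in\thick{1}{T}$. Both $X$ and $S[1]$ lie
in $\Dge{a-c}$, hence so does $Y$.

Let $n>1$. Extending $f$ by zero on a complementary summand, we may assume
that there is a triangle $P'\to P\to P''\to P'[1]$ with $P'\in\thick{n-1}{T}$
and $P''\in\thick{1}{T}$. Apply the inductive hypothesis to $P'\to P\to X$ to
obtain $g'\colon X\to Y'$. Then $g'f$ factors through a map $P''\to Y'$. Apply
the case $n=1$ to this map to obtain $g''\colon Y'\to Y$, and put $g=g''g'$.
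Then $gf=0$ and $Y\in\Dge{a-(n-1)c-c}$. The octahedral axiom gives a triangle
\begin{equation} \label{eq.oct}
\cone(g')\longrightarrow\cone(g''g')\longrightarrow\cone(g'')
\longrightarrow\cone(g')[1],
\end{equation}
so $\cone(g)\in\thick{n}{T}$.
\end{proof}

On the other hand, a long piece of a resolution cannot be killed by a non-zero
morphism to an object with a prescribed lower bound.

\begin{lem} \label{lem.detect}
For $X\in\Db\A$ and $b\in\Z$ there is a chain map $f\colon P\to X$ with
$P\in\Db\E$ and the following property: if $g\colon X\to Y$ satisfies $gf=0$
and $Y\in\Dge{b}$, then $g=0$.
\end{lem}

\begin{proof}
Choose $Q\to X$ as in (R), and let $f$ be its restriction to the subcomplex
$P\subseteq Q$ of terms of degree $\ge b$. The cone of $f$ is quasi-isomorphic
to $Q/P$, so it lies in $\Dlt{b}$. If $gf=0$ then $g$ factors through this
cone, and (O) applies.
\end{proof}

% ---------------------------------------------------------------------------
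\section{Main results}
\label{sec.main}

\begin{proof}[Proof of Theorem~\ref{thm.general}]
Let $X\in\Db\A$, say $X\in\Dge{a}$, and let $c$ be as in
Proposition~\ref{prop.kill}. Take $f\colon P\to X$ from
Lemma~\ref{lem.detect} with $b=a-nc$. Since $P\in\thick{n}{T}$,
Proposition~\ref{prop.kill} gives $g\colon X\to Y$ with $gf=0$,
$Y\in\Dge{b}$ and $\cone(g)\in\thick{n}{T}$. By the choice of $f$ we have
$g=0$. Thus $\cone(g)\cong Y\oplus X[1]$, and $X\in\thick{n}{T}$.

For the last assertion write $\T=\thick{n}{T}$. As $\T$ is thick, it makes no
difference whether $\thick{n}{T}$ is formed in $\T$ or in $\Db\A$.
\end{proof}

\begin{rem}
The argument applies word for word in a triangulated category with a bounded
$t$-structure, with $\Db\E$ replaced by any class of objects $P$ such that,
for all $X$ and $b$, some morphism $P\to X$ has its cone in degrees $<b$. So
it also proves \cite[Proposition~3.5]{LO} in full generality.
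\end{rem}

This completes the proof of Theorem~\ref{thm.intro}. The rest of the paper
concerns Theorem~\ref{thm.ghost_intro}.

\begin{defn} \label{def.ghost}
Let $M\in\Db\A$. A morphism $u\colon U\to V$ in $\Dm\A$ is an
\emph{$M$-ghost} if $vu=0$ for all $i\in\Z$ and all $v\colon V\to M[i]$.
\end{defn}

These are the covariant ghosts of \cite{OS}, now often called coghosts. They
form an ideal. To produce ghosts we need a finiteness condition, in which
$\Ext^i_\A(E,A)=\Hom_{\Db\A}(E,A[i])$.
\begin{enumerate}
\item[(F)] $\A$ is linear over a commutative noetherian ring $R$, and the
$R$-module $\bigoplus_{i\ge0}\Ext^i_\A(E,A)$ is finitely generated for all
$E\in\E$ and $A\in\A$.
\end{enumerate}
Proposition~\ref{prop.finite} below shows that (F) holds in all the situations
treated in \cite{OS}.

\begin{thm} \label{thm.ghost}
Assume Setup~\ref{set.general} and \textup{(F)}. For $X,M\in\Db\A$ and
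$n\ge0$, the following statements are equivalent.
\begin{enumerate}
\item $X\in\thick{n}{M}$.
\item Every composite $X_n\to\dots\to X_1\to X$ of $n$ $M$-ghosts in $\Dm\A$
is zero.
\item Every such composite in $\Db\A$ is zero.
\item Every composite $P_n\to\dots\to P_0\to X$ is zero, provided that all
$P_j$ lie in $\Db\E$ and the $n$ maps $P_{j+1}\to P_j$ are $M$-ghosts.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1)$\implies$(2) is the classical Ghost Lemma, valid in any
triangulated category (see \cite[Lemma~4.11]{Rou}, applied to the opposite
category). The implications (2)$\implies$(3)$\implies$(4) are clear.

(4)$\implies$(1). Let $X\in\Dge{a}$, let the cohomology of $M$ lie within
$c\ge 1$ consecutive degrees, and put $b=a-nc$. We always use
Lemma~\ref{lem.detect} with this $b$.

We first construct the ghosts. Take $f_0\colon P_0\to X$ from
Lemma~\ref{lem.detect}, and suppose that $P_j\in\Db\E$ has been defined. By
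(F) and induction on the lengths of the two complexes, the $R$-module
$\bigoplus_{i\in\Z}\Hom(P_j,M[i])$ is finitely generated. A finite set of
homogeneous generators defines a morphism $P_j\to M_j$, with
$M_j\in\thick{1}{M}$, through which every morphism $P_j\to M[i]$ factors. So
in the triangle
\[
F_j\longrightarrow P_j\longrightarrow M_j\longrightarrow F_j[1]
\]
the first map is an $M$-ghost. Take $P_{j+1}\to F_j$ from
Lemma~\ref{lem.detect}. Then $P_{j+1}\to F_j\to P_j$ is an $M$-ghost as well.
Write $f_j$ for the composite $P_j\to\dots\to P_0\to X$. By (4) we have
$f_n=0$.

Now we kill $f_n,f_{n-1},\dots,f_0$ in turn. That is, for $0\le k\le n$ we
find $g_k\colon X\to Y_k$ with
\[
g_kf_{n-k}=0,\qquad Y_k\in\Dge{a-kc},\qquad \cone(g_k)\in\thick{k}{M}.
\]
Let $g_0$ be the identity. Given $g_k$ with $k<n$, put $j=n-k-1$. The composite
\[
P_{j+1}\longrightarrow F_j\longrightarrow P_j
\xrightarrow{\ g_kf_j\ } Y_k
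\]
is $g_kf_{n-k}=0$. Since $Y_k\in\Dge{b}$, already $F_j\to P_j\to Y_k$ is zero.
Hence $g_kf_j$ factors through a map $M_j\to Y_k$. The case $n=1$ of
Proposition~\ref{prop.kill}, applied to this map, gives
$h\colon Y_k\to Y_{k+1}$. By \eqref{eq.oct}, the morphism $g_{k+1}=hg_k$ has
the three required properties.

Finally $g_nf_0=0$ and $Y_n\in\Dge{b}$, so $g_n=0$. Therefore $X[1]$ is a
summand of $\cone(g_n)\in\thick{n}{M}$.
\end{proof}

\begin{rem}
After replacing $F_j$ by a quasi-isomorphic bounded complex, we may assume
that $F_j\to P_j$ is a chain map. So in (4) it suffices to test ghosts which
are chain maps. In particular the theorem is unchanged if $\Db\E$ is read, as
in \cite{OS}, as the derived category of an exact category $\E$.
\end{rem}

It remains to check the finiteness condition. The third case below includes
\cite[Setup~5]{OS}, so that Theorem~\ref{thm.ghost} contains
\cite[Theorem~24]{OS}.

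\begin{prop} \label{prop.finite}
Condition \textup{(F)} holds in each of the following cases.
\begin{enumerate}
\item $(\A,\E)=(\modL,\projL)$, with $\Lambda$ as in Theorem~\ref{thm.intro}.
\item $(\A,\E)=(\cohX,\vectX)$, with $\X$ as in Theorem~\ref{thm.intro}.
\item $(\A,\E)$ is as in Setup~\ref{set.general}, all $\Ext^i$-groups of $\A$
are finitely generated over a commutative noetherian base ring $R$, the
subcategory $\E$ is closed under kernels of epimorphisms, and there is
$d\ge0$ with $\Ext^i_\A(\E,\E)=0$ for $i>d$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Only $\Hom_\Lambda(E,A)$ contributes, and it is finitely generated.

(2) Since $\X$ is noetherian, $\Db{\cohX}$ is a full subcategory of the derived
category of all $\mathcal{O}_\X$-modules \cite[Tag~0FDB]{Stacks}. Hence
$\Ext^i_\A(E,A)\cong H^i(\X,E^\vee\otimes A)$. This module is finitely
generated by \cite[Theorem~III.5.2]{Hart}. It vanishes for $i\gg0$, because it
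is the \v{C}ech cohomology of a finite affine cover
\cite[Theorem~III.4.5]{Hart}.

(3) It suffices to show that every morphism $\xi\colon E\to A[i]$ with
$E\in\E$, $A\in\A$ and $i>d$ is zero. Write $\xi$ as a fraction
$E\leftarrow Q\to A[i]$. By truncation and (R) we may take for $Q$ a resolution
$\cdots\to Q^{-1}\to Q^0$ of $E$ with terms in $\E$. The chain map $Q\to A[i]$
factors through $K[i]$, where $K$ is the cokernel of $Q^{-i-1}\to Q^{-i}$. Now
$K$ is the $i$-th syzygy of $E$ in this resolution, so it is obtained by
repeatedly taking kernels of epimorphisms between objects of $\E$. Thus
$K\in\E$, and $\xi$ factors through an element of $\Ext^i_\A(E,K)=0$.
\end{proof}

\end{document}
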